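\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\mathcal D}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[Entropy solutions approaching vacuum]{Glimm--Lax solutions approaching vacuum for 1-D isentropic Euler equations: global existence and optimal bounds on density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a strongly expanding gas the density decays like $1/t$, and the Euler equations lose strict hyperbolicity as $t\to\infty$. The theories of Glimm and of Glimm and Lax do not cover such flows. In this paper we show that, for adiabatic exponents $1<\gamma\le3$, every small $L^\infty$ perturbation of a uniformly expanding flow generates a global entropy solution whose density is bounded above and below by multiples of $(1+t)^{-1}$. The perturbation may have infinite variation, and nothing is assumed about the number of shocks. The local variation of the solution is bounded uniformly for $t\geq1$. For $\gamma<3$, the relative jumps of density decay like $t^{-\mu}$ for any $\mu<(3-\gamma)/4$, and the result extends to localized perturbations of bounded rarefactive data. For every $\gamma>3$ the two-sided bound on density is false.
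\end{abstract}
\maketitle

2020\textit{\ Mathematics Subject Classification:} 35L65, 35L67, 76N15.

\section{{\bf Introduction}}

Isentropic flow of a polytropic gas in one space dimension is governed, in Lagrangian coordinates, by the $p$-system
\beq\label{ps}
\tau_t-u_x=0,\qquad u_t+p(\tau)_x=0,\qquad p(\tau)=\tfrac1\gamma\,\tau^{-\gamma},\quad\gamma>1 .
\eeq
Here $u$ denotes velocity, $\tau$ specific volume and $\rho=1/\tau$ density. The factor $1/\gamma$ is only a normalization. By an \emph{entropy solution} we mean a weak solution, with $u$, $\tau$, $\rho$ locally bounded, which satisfies
\beq\label{energy}
\big(\tfrac12u^2+e(\tau)\big)_t+(u\,p)_x\le0,\qquad e'=-p .
\eeq
The initial data are included in the weak forms of both \eqref{ps} and \eqref{energy}.

A solution may approach vacuum even if its initial density is constant. The simplest example is
\beq\label{hubble}
\tau=1+t,\qquad u=x .
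\eeq
The same rate $\rho\sim1/t$ appears when two strong rarefactions interact, see \cite[\S82]{CF}. For solutions without shocks it is the fastest possible rate. This was proved by Lin \cite{Lin} for rarefactive solutions, by G.~Chen, Pan and Zhu \cite{CPZ2} for Lipschitz solutions with $\gamma<3$, and by G.~Chen \cite{Chen} for classical solutions with any $\gamma>1$, by means of an invariant domain for the gradients of the Riemann invariants. Nonisentropic flows are treated in \cite{Chen,Chen2}. Smooth expanding flows in any dimension were constructed by Serre \cite{Serre} and Grassin \cite{Grassin}.

Shock-free solutions are exceptional, however. Any initial compression, no matter how weak, leads to gradient blowup \cite{Lax,CPZ}. One is thus led to ask whether a flow which approaches vacuum survives a small perturbation that creates shocks, with bounded variation and with the same decay of density.

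The known existence theories do not answer this question. Glimm \cite{Glimm} treats data of small variation. Glimm and Lax \cite{GL}, and Bianchini, Colombo and Monti \cite{BCM}, treat data which are $L^\infty$ close to a constant; see \cite{BMV,CFK,Glass,HJ} for recent developments. Large data are allowed by Nishida and Smoller \cite{NS} when $\gamma$ is close to $1$, and by Lewicka \cite{Lew} near a strong rarefaction wave. In all these works the solution stays in a compact set of states away from vacuum. Compensated compactness \cite{DiPerna,LPS} allows vacuum, and rarefaction waves with vacuum are stable in integral norms \cite{GQC}, but these methods give neither a lower bound on density nor a bound on variation. The obstruction was identified by Liu and Smoller \cite{LS}: wave interaction estimates degenerate near vacuum. Bressan, G.~Chen and Zhang \cite{BCZ} showed that the variation of approximate solutions can indeed grow without bound if wave strengths are exact but wave speeds are not.

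In this paper we answer the question for uniformly expanding flows, a class of large solutions which contains \eqref{hubble}. For $1<\gamma\le3$ we prove that every small $L^\infty$ perturbation generates a global entropy solution, of locally bounded variation for $t>0$, whose density is comparable to $(1+t)^{-1}$ (Theorem \ref{thm1}). We deduce a version for bounded data (Theorem \ref{thm2}), and we show that the range of $\gamma$ is sharp (Theorem \ref{thm3}). To our knowledge, these are the first global estimates of Glimm--Lax type for an $L^\infty$-open set of data whose solutions tend to vacuum. The results are perturbative. We do not decide whether general large data can reach vacuum in finite time.

Section 2 contains the statements and the idea of the proof. In Section 3 we derive Theorem \ref{thm1} from a key lemma, which is proved in Section 4 by front tracking. Theorems \ref{thm2} and \ref{thm3} are proved in Section 5.

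\section{{\bf Main results and ideas}}

We set
\[
\theta=\tfrac{\gamma-1}2,\qquad c=\sqrt{-p'(\tau)}=\tau^{-1-\theta},\qquad \eta=\tfrac1\theta\,\tau^{-\theta},
\]
and describe a state by its Riemann invariants
\[
U=(s,r),\qquad s=u+\eta,\qquad r=u-\eta .
\]
We write $|U|=\max\{|s|,|r|\}$ and $\TV U=\TV s+\TV r$. Functions of bounded variation are taken right continuous. For classical solutions, $\alpha=s_x$ and $\beta=r_x$.

We call $C^1$ data $\bar U_0$ \emph{uniformly expanding} if there are positive constants $a,b,m,M$ such that
\beq\label{UE}
a\le\bar\tau_0\le b,\qquad m\le\bar\alpha_0,\ \bar\beta_0\le M\qquad\hbox{on }\R .
\eeq
The ratios $b/a$ and $M/m$ may be large. Such data have a global classical solution $\bar U$, see Lemma \ref{smooth}.

To allow jumps, we relax the bounds on the gradient by an additive \emph{defect} $\ve$. We write $U\in\D(m,M,\ve)$ if both $z=s$ and $z=r$ satisfy
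\beq\label{Ddef}
m(y-x)-\ve\ \le\ z(y)-z(x)\ \le\ M(y-x)+\ve\qquad\hbox{for all }x<y .
\eeq

\begin{theorem}\label{thm1}
Let $1<\gamma\le3$ and let $\bar U_0$ satisfy \eqref{UE}. There are constants $\ve_*,C>0$, depending only on $\gamma,a,b,m,M$, with the following property. For any measurable $U_0$ with $\|U_0-\bar U_0\|_{L^\infty}\le\ve\le\ve_*$, system \eqref{ps} has a global entropy solution $U$ with data $U_0$ such that, for all $t>0$,
\beq\label{dens}
\frac1{C(1+t)}\le\rho(x,t)\le\frac C{1+t},
\eeq
and, for every interval $I$,
\beq\label{tv}
\TV\big(U(\cdot,t);I\big)\le C\Big(1+\frac1t\Big)|I|+\frac C{(1+t)^{\theta}} .
\eeq

Suppose further that $\gamma<3$, $0<\delta\le\frac m2$ and $0<\mu<\frac{3-\gamma}4$. Then, with $\ve_*$ and $C$ depending also on $\delta$ and $\mu$, the solution can be chosen so that $|U-\bar U|\le\delta$ for all time and
\beq\label{defect}
U(\cdot,t)\in\D\big(m-\delta,\ M+\delta,\ C\ve^{2/3}(1+t)^{-\theta-\mu}\big).
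\eeq
Moreover $|u(x,t)-u_\infty(x)|\le C(1+t)^{-\theta}$ for a Lipschitz function $u_\infty$ with $m-\delta\le u_\infty'\le M+\delta$.
\end{theorem}

By \eqref{dens}, $\eta$ is comparable to $(1+t)^{-\theta}$. Hence \eqref{defect} implies that every jump satisfies
\[
\Big|\frac{\rho(x+,t)}{\rho(x-,t)}-1\Big|\le C\ve^{2/3}(1+t)^{-\mu}.
\]

\begin{remark}
Let $1<\gamma\le3$, and let $\tau_0,u_0$ be any bounded, uniformly continuous functions with $\inf\tau_0>0$. For large $N$, the data $(\tau_0,u_0+Nx)$ have a global entropy solution with $\rho$ comparable to $(1+Nt)^{-1}$. Indeed, in the variables $(Nx,Nt)$ these data belong to $\D(\frac12,\frac32,\ve)$ with $\ve\to0$ as $N\to\infty$. By Lemma \ref{approx} below, Theorem \ref{thm1} applies.
\end{remark}

Uniformly expanding data have unbounded velocity. But $\int^\infty c\,dt<\infty$ under \eqref{dens}, so sound crosses only a finite mass in infinite time. This allows us to localize.

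\begin{theorem}\label{thm2}
Let $1<\gamma<3$. Let $\bar U_0$ be bounded $C^1$ data with $0<a\le\bar\tau_0\le b$ and $0\le\bar\alpha_0,\bar\beta_0\le M$. Suppose that $x_0<x_1<x_2<x_3$, that $\bar\alpha_0,\bar\beta_0>0$ on $[x_0,x_3]$, and that
\beq\label{trap}
\bar s_0(x_0)<\bar r_0(x_1),\qquad \bar s_0(x_2)<\bar r_0(x_3).
\eeq
If $U_0-\bar U_0$ is supported in $[x_1,x_2]$ and small enough in $L^\infty$, then \eqref{ps} has a global entropy solution with data $U_0$ such that
\[
\frac1{C(1+t)}\le\inf_x\rho(x,t)\le\frac C{1+t},\qquad \TV\big(U(\cdot,t);\R\big)\le C\Big(1+\frac1t\Big).
\]
\end{theorem}

Condition \eqref{trap} says that the characteristics issuing from $[x_1,x_2]$ never leave the zone where vacuum develops. For example, take $\bar\tau_0=1$ and $\bar u_0=A\tanh x$ with $A>2/\theta$. Then $[x_1,x_2]$ can be any compact interval on which $|\bar u_0|<A-2/\theta$.

The last theorem shows that the exponents in Theorem \ref{thm1} are sharp.

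\begin{theorem}\label{thm3}
Let $\gamma>1$. There are smooth, compactly supported perturbations of the data of \eqref{hubble}, arbitrarily small in $L^\infty$ and in total variation, whose solutions are global and classical and have the following properties.
\begin{itemize}
\item[(i)] If $\gamma<3$, then \eqref{defect} fails for every $\mu>\frac{3-\gamma}4$.
\item[(ii)] If $\gamma>3$, then $\sup_x\rho(x,t)\ge c_0(1+t)^{-\frac{\gamma+1}{2(\gamma-1)}}$ for some $c_0>0$, and no entropy solution with these data satisfies \eqref{dens}.
\end{itemize}
\end{theorem}

In (ii) it is the upper bound on density that fails. We do not know whether the lower bound persists for $\gamma>3$. We also make no claim of uniqueness in Theorems \ref{thm1} and \ref{thm2}.

The idea of the proof is as follows. For classical solutions, $\D(m,M,0)$ is an invariant domain; its upper half is the domain found in \cite{Chen}. Shocks violate the lower bound, and the centered rarefactions produced when shocks merge violate the upper bound. We show that $\D(m,M,\ve)$ is nevertheless almost invariant, and that its defect contracts.

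To see this, let $d(t)$ be the distance between two nearby forward characteristics, and let $\Delta$ be the difference of the values of $s$ which they carry. Lax's identity \cite{Lax} for smooth flows has a finite difference form which survives weak shocks:
\beq\label{idea}
\frac{d(t)}{\sqrt{c(t)}}\approx\frac{d(0)}{\sqrt{c(0)}}+\Delta\int_0^t\frac{\partial_sc}{\sqrt c}\,dt' .
\eeq
The initial defect enters only through $d(0)$. It is therefore damped by the factor $\sqrt{c(t)}\sim t^{-(\gamma+1)/4}$. The distance to vacuum is $\eta\sim t^{-(\gamma-1)/2}$, so the defect decays faster than $\eta$ exactly when $\gamma<3$. We use this gain on a geometric sequence of time intervals, rescaling after each one. The losses in $m$ and $M$ are summable. Summed over many pairs of characteristics, the same identity restores the bound on variation at the end of each interval.

\section{{\bf Global existence and bounds on density: The proof of Theorem \ref{thm1}}}

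\subsection{Classical solutions and the key lemma}
Let $\partial_\pm=\partial_t\pm c\,\partial_x$. Regarding $c$ as a function of $(s,r)$, put
\[
k=\partial_sc=-\partial_rc=\frac{\gamma+1}{4\tau},\qquad \vp=c^{-1/2}=\tau^{\frac{\gamma+1}4},\qquad\kappa=k\,\vp .
\]
Classical solutions satisfy $\partial_+s=\partial_-r=0$, $\partial_+\tau=\beta$, $\partial_-\tau=\alpha$, and
\beq\label{ric}
\partial_+\alpha=k\alpha(\beta-\alpha),\qquad\partial_-\beta=k\beta(\alpha-\beta).
\eeq
Consequently, as in \cite{Lax},
\beq\label{lax}
\partial_+\vp=\kappa\beta,\qquad\partial_+(\vp/\alpha)=\kappa,\qquad\partial_-(\vp/\beta)=\kappa,
\eeq
the last two where $\alpha\ne0$ and $\beta\neq0$, respectively.

\begin{lemma}\label{smooth}
Let $C^1$ data satisfy \eqref{UE}, with $m=0$ allowed. Then there is a global $C^1$ solution, and
\[
m\le\bar\alpha,\ \bar\beta\le M,\qquad a+mt\le\bar\tau\le b+Mt .
\]
\end{lemma}

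The bound by $M$ is Theorem 2.1 of \cite{Chen}. For rarefactive data both bounds have a short proof.

\begin{proof}
By \eqref{ric}, $\bar\alpha$ and $\bar\beta$ stay nonnegative. Hence each of the pairs $(\bar\alpha-M,\bar\beta-M)$ and $(m-\bar\alpha,m-\bar\beta)$ solves a linear transport system with nonnegative coupling coefficients $k\bar\alpha$ and $k\bar\beta$. Both pairs therefore stay nonpositive in every characteristic triangle. The bounds on $\bar\tau$ follow from $\bar\tau_t=(\bar\alpha+\bar\beta)/2$. Since \eqref{ps} is invariant under adding a constant to $u$, the local existence time depends only on these bounds, and the solution is global.
\end{proof}

\begin{lemma}\label{approx}
If $z$ satisfies \eqref{Ddef} with $\ve>0$, there is a smooth $\bar z$ with $m\le\bar z'\le M$ and $|z-\bar z|\le\ve$.
\end{lemma}

\begin{proof}
The function $\omega(h)=\max\{mh,Mh\}$ is subadditive, and \eqref{Ddef} says that $z(x)-z(y)\le\omega(x-y)+\ve$ for all $x,y$. Hence $\tilde z(x)=\inf_y\{z(y)+\omega(x-y)\}$ satisfies $z-\ve\le\tilde z\le z$ and $m\le\tilde z'\le M$. Mollify $\tilde z+\ve/2$.
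\end{proof}

We also use the relative entropy inequality of Dafermos and DiPerna \cite[Chapter V]{Daf}. If $U$ is an entropy solution and $\bar U$ is a $C^1$ solution, then
\beq\label{rel}
\mathcal E_t+\mathcal Q_x\le-\bar u_x\big(p(\tau)-p(\bar\tau)-p'(\bar\tau)(\tau-\bar\tau)\big),
\eeq
where
\[
\mathcal E=\tfrac12(u-\bar u)^2+\int_{\bar\tau}^\tau\big(p(\bar\tau)-p(v)\big)\,dv,\qquad\mathcal Q=(u-\bar u)\big(p(\tau)-p(\bar\tau)\big).
\]
Changing the variable of integration to $p$ shows that
\beq\label{relflux}
|\mathcal Q|\le\max\{c,\bar c\}\,\mathcal E .
\eeq

The next lemma is the main step. Its proof is postponed to Section 4.

\begin{lemma}\label{key}
Let $\gamma>1$, $0<a<b$ and $L,T,V\ge1$. There are constants $C_*=C_*(\gamma,a,b,L)$ and $K,\ve^*>0$, the last two depending also on $T$ and $V$, with the following property. Let $\bar U$ be a $C^1$ solution on $\R\times[0,T]$ with
\beq\label{back}
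a\le\bar\tau\le b,\qquad|\bar\alpha|,|\bar\beta|\le L .
\eeq
Let $|U_0-\bar U(\cdot,0)|\le\ve$ with $0<\ve\le\ve^*$, and let $\TV(U_0;I)\le V$ whenever $|I|=1$. Put $w=\ve^{3/4}$. Then there is an entropy solution $U\in C([0,T];L^1_{loc})$ with data $U_0$ which satisfies the following, for $|I|=1$, $z\in\{s,r\}$ and $x<y\le x+w$.
\begin{itemize}
\item[(a)] $|U-\bar U|\le K\ve$ and $\TV(U(\cdot,t);I)\le K$ for $0\le t\le T$.
\item[(b)] $\TV(U(\cdot,T);I)\le C_*$.
\item[(c)] $z(y,T)-z(x,T)\le C_*(y-x)+K\ve^{3/2}$.
\item[(d)] Suppose also that $1/L\le m\le\bar\alpha,\bar\beta\le M\le L$ on $\R\times[0,T]$, and that $U_0\in\D(m,M,\ve)$. Then
\[
m(y-x)-\ve'\le z(y,T)-z(x,T)\le M(y-x)+\ve',
\]
where
\[
\ve'=\frac Mm\cdot\frac{\sup\bar\vp(\cdot,0)}{\inf\bar\vp(\cdot,T)}\;\ve+K\ve^{3/2}.
\]
\end{itemize}
\end{lemma}

Two features make this lemma suitable for iteration. The constant $C_*$ does not depend on $V$, and the coefficient of $\ve$ in (d) is explicit.

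\subsection{Bounded time intervals}

\begin{proposition}\label{finite}
Let $\gamma>1$, $T\geq1$, and let $\bar U$ be a $C^1$ solution on $\R\times[0,T]$ satisfying \eqref{back}. If $\|U_0-\bar U(\cdot,0)\|_{L^\infty}\le\ve$ and $\ve$ is small, there is an entropy solution on $[0,T]$ with data $U_0$ such that
\[
|U-\bar U|\le K\ve^{2/3},\qquad\TV\big(U(\cdot,t);I\big)\le K\big(1+|I|/t\big).
\]
The constant $K$ and the threshold for $\ve$ depend only on $\gamma,a,b,L,T$.
\end{proposition}

\begin{proof}
Let $h=2^{-N}T$ and $t_j=2^jh$. We start at time $h$ from $\bar U(\cdot,h)$ plus the mollification of $U_0-\bar U(\cdot,0)$ at scale $h$. On each interval $[t_j,t_{j+1}]$ we divide $x$ and $t$ by $t_j$ and apply Lemma \ref{key}, with time length $1$, gradient bound $LT$, and $V=2C_*+2LT+1$.

We claim that, for a suitable $K_1$ and $A=K_1\ve^{2/3}$,
\beq\label{ind0}
|U-\bar U|(\cdot,t_j)\le A,\qquad\TV(U(\cdot,t_j);I)\le V\quad\hbox{if }|I|=t_j .
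\eeq
This holds for $j=0$. Assume it up to the index $j$. Lemma \ref{key}, with $A$ in place of $\ve$, continues $U$ to $t_{j+1}$ with $a/2\le\tau\le2b$, and part (b) gives the bound on variation at $t_{j+1}$.

Let $f$ be $s-\bar s$ or $r-\bar r$ at time $t_{j+1}$, as a function of the rescaled space variable. Integrate \eqref{rel} over a backward trapezoid down to time $h$. By \eqref{relflux} and Gronwall's inequality,
\[
\int_If^2\,dx\le K_2\,\ve^2\qquad\hbox{if }|I|=1 .
\]
Adding (c) over subintervals of length at most $A^{3/4}$ gives, for small $A$,
\[
f(y)-f(x)\le K_3(y-x)+KA^{3/2}\qquad\hbox{for all }x<y .
\]
Here $K_2$ and $K_3\geq 1$ do not depend on $K_1$. Suppose $|f(x_*)|=H\ge4KA^{3/2}$; note that $H\le KA\le1$. Then $|f|\ge H/2$ on an interval of length $H/(4K_3)$, to the left of $x_*$ if $f(x_*)>0$ and to the right otherwise. So $H^3\le16K_2K_3\ve^2$. With $K_1=(16K_2K_3)^{1/3}$ and $\ve$ small, this proves \eqref{ind0} for $j+1$.

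By \eqref{ind0} and (a), the stated bounds hold on $[h,T]$, uniformly in $h$. Together with \eqref{ps} they give compactness in $C([t_*,T];L^1_{loc})$ for each $t_*>0$. The data at time $h$ converge to $U_0$ in $L^1_{loc}$. Hence a subsequence converges, as $h\to0$, to the required solution.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} for $\gamma<3$}
Let $B=b+M$. Since $\theta-\frac{\gamma+1}4=-\frac{3-\gamma}4<-\mu$, we can fix $\Lambda\ge2$ such that
\beq\label{Lambda}
\Lambda^\theta\cdot\frac{3M}m\Big(\frac{8B}{m\Lambda}\Big)^{\frac{\gamma+1}4}\le\frac12\,\Lambda^{-\mu}.
\eeq
Fix also $T\ge1$, to be chosen at the end. Constants denoted by $K$ may depend on $\Lambda$ and $T$, but not on $\ve$ or on the index $n$ below. Lemma \ref{smooth} and Proposition \ref{finite} give a solution on $[0,T]$ with
\beq\label{early}
|U-\bar U|\le K\ve^{2/3}.
\eeq

Entropy solutions are preserved by the scaling
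\beq\label{scale}
U^\lambda(x,t)=\lambda^\theta\,U(\lambda^{-\theta}x,\lambda t),\qquad\tau^\lambda(x,t)=\lambda^{-1}\tau(\lambda^{-\theta}x,\lambda t),
\eeq
which maps $\D(m,M,\ve)$ to $\D(m,M,\lambda^\theta\ve)$. Let $t_n=T\Lambda^n$ and $U_n=U^{t_n}(\cdot,1)$. We prove by induction that $U$ can be continued to $t_n$, with
\beq\label{ind}
\begin{gathered}
U_n\in\D(m-\zeta_n,\,M+\zeta_n,\,\ve_n),\qquad m-\zeta_n\le\tau_n\le B+\zeta_n,\\
\TV(U_n;I)\le V\quad\hbox{if }|I|=1,
\end{gathered}
\eeq
where
\[
\ve_0=\zeta_0=K_0\,\ve^{2/3},\qquad\ve_{n+1}=\Lambda^{-\mu}\ve_n,\qquad\zeta_{n+1}=\zeta_n+\ve_n^{1/4}.
\]
For small $\ve$ we have $\zeta_n\le\delta\le m/2$ for all $n$. Since $mT\le\bar\tau(\cdot,T)\le BT$, \eqref{ind} holds for $n=0$ if $K_0$ and $V$ are large enough. We also require $V\ge\Lambda^\theta C_*$, where $C_*$ is the constant of Lemma \ref{key} for the range $[m/4,\,2B\Lambda]$ of $\bar\tau$ and for $L=\max\{2M,2/m\}$.

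Assume \eqref{ind}. By Lemma \ref{approx} there are smooth data within $\ve_n$ of $U_n$ whose slopes lie in $[m-\zeta_n,M+\zeta_n]$. Let $\bar U_n$ be the classical solution which takes these data at $t=1$. By Lemma \ref{smooth}, its slopes stay in the same interval, and for $1\le t\le\Lambda$
\beq\label{taun}
\frac m4\le m-\zeta_n-K\ve_n\le\frac{\bar\tau_n(x,t)}t\le B+\zeta_n+K\ve_n\le2B .
\eeq
We continue $U^{t_n}$ to $[1,\Lambda]$ by Lemma \ref{key}. Part (a) gives
\beq\label{close}
|U^{t_n}-\bar U_n|\le K\ve_n,\qquad\TV\big(U^{t_n}(\cdot,t);I\big)\le K\quad\hbox{if }|I|=1 .
\eeq
By \eqref{taun} and \eqref{Lambda}, the number $\ve'$ in part (d) satisfies
\[
\Lambda^\theta\ve'\le\tfrac12\Lambda^{-\mu}\ve_n+K\ve_n^{3/2}\le\ve_{n+1}
\]
for small $\ve$. Any interval $[x,y]$ can be cut into at most $1+(y-x)/w$ pieces of length at most $w=\ve_n^{3/4}$. Since $\ve'/w\le\ve_n^{1/4}$, adding (d) over the pieces gives
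\[
U^{t_n}(\cdot,\Lambda)\in\D(m-\zeta_{n+1},\,M+\zeta_{n+1},\,\ve').
\]
Now apply \eqref{scale} with $\lambda=\Lambda$. This gives the first part of \eqref{ind} for $n+1$. The second part follows from \eqref{taun} and \eqref{close}, because $K\ve_n\le\ve_n^{1/4}$. The third follows from (b) and $V\ge\Lambda^\theta C_*$. The induction is complete, and $U$ is global.

Undoing the scaling in \eqref{taun} and \eqref{close}, we find for $t\ge T$
\beq\label{late}
\tfrac14\,mt\le\tau(x,t)\le2Bt,
\eeq
and
\[
\TV\big(U(\cdot,t);I\big)\le K\big(|I|+t^{-\theta}\big),\qquad U(\cdot,t)\in\D\big(m-\delta,M+\delta,K\ve^{2/3}t^{-\theta-\mu}\big).
\]
Together with Proposition \ref{finite}, these give \eqref{dens}, \eqref{tv} and \eqref{defect}.

Classical solutions satisfy $u_t=c(\beta-\alpha)/2$. Applying this to $\bar U_n$ and using \eqref{close} with $K\ve_n\le1$, we get
\[
|u(x,t)-u(x,t_n)|\le C\,t_n^{-\theta}\qquad\hbox{for }t_n\le t\le t_{n+1},
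\]
with $C$ independent of $T$. Summing over $n$ shows that $u$ converges to a limit $u_\infty$ at the rate $t^{-\theta}$. The bounds on $u_\infty'$ follow from \eqref{defect}. Finally, for $t\ge T$ the quantities $|u(t)-u(T)|$, $|\bar u(t)-\bar u(T)|$, $\eta$ and $\bar\eta$ are all at most $CT^{-\theta}$. Hence $|U-\bar U|\le K\ve^{2/3}+CT^{-\theta}$ for all time. Choosing first $T$ and then $\ve_*$ makes this at most $\delta$. \qed

\subsection{Proof of Theorem \ref{thm1} for $\gamma=3$}
Here \eqref{Lambda} is not available. We use instead the classical projective symmetry of this gas. Let $(\hat\tau,\hat u)$ be a weak solution for $0\le\hat t<1$, and let $\hat X_x=\hat\tau$, $\hat X_{\hat t}=\hat u$, $\hat X(0,0)=0$. Put
\beq\label{proj}
\hat t=\frac t{1+t},\qquad\tau=(1+t)\hat\tau,\qquad u=\hat X+\frac{\hat u}{1+t}.
\eeq
With $e=\tau^{-2}/6$ we have $p\tau=2e$. A direct computation shows that $(\tau,u)$ solves \eqref{ps}, and that the left side of \eqref{energy} is $(1+t)^{-4}$ times the same expression for $(\hat\tau,\hat u)$. The computation is valid for weak solutions because $\hat X$ is locally Lipschitz. The transformation is invertible, and the initial data correspond by
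\[
\hat\tau_0=\tau_0,\qquad\hat u_0(x)=u_0(x)-\int_0^x\tau_0 .
\]

Let $Y$ be the mollification at scale $1$ of $\int_0^x(\tau_0-\bar\tau_0)$. It differs from this integral by at most $C\ve$, and $|Y'|\le C\ve$. Let $\tilde U$ be the classical solution with data $(\bar\tau_0,\bar u_0-Y)$. Its slopes lie in $[m/2,2M]$, and its transformed data are within $C\ve$ of $(\hat\tau_0,\hat u_0)$. By Lemma \ref{smooth}, its transformed volume $\tilde\tau/(1+t)$ lies between positive constants. Since $\vp=\tau$ and $\kappa=1$, \eqref{lax} gives $\tilde\tau/\tilde\alpha=\tilde\tau_0/\tilde\alpha_0+t$ along forward characteristics. So the transformed gradient
\[
(1+t)\tilde\alpha-\tilde\tau=\tilde\alpha\,(1-\tilde\tau_0/\tilde\alpha_0)
\]
is bounded, and likewise for $\tilde\beta$. The transform of $\tilde U$ therefore extends as a $C^1$ solution to $\hat t=1$ and satisfies bounds of the form \eqref{back}.

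Proposition \ref{finite} now gives an entropy solution $\hat U$ on $[0,1]$ with data $(\hat\tau_0,\hat u_0)$. Define $U$ by \eqref{proj}. Then \eqref{dens} is immediate. Since $s=\hat X+\hat s/(1+t)$ and $r=\hat X+\hat r/(1+t)$, we also get \eqref{tv}. \qed

\section{{\bf Front tracking: The proof of Lemma \ref{key}}}

In this section $C$ denotes constants depending only on $\gamma,a,b,L$, and $K$ denotes constants which may also depend on $T$ and $V$. We take $\ve$ small in terms of all of these. The symmetry $(x,u)\mapsto(-x,-u)$ exchanges the two families, so we prove the estimates only for $s$.

\subsection{The approximate solutions}
All states will have $a/2\le\tau\le2b$. Wave curves are invariant under translation in $u$, so the following standard facts hold with uniform constants \cite{Glimm,GL}. The strength $\sigma$ of a forward wave is the jump of $s$ from left to right, and that of a backward wave is the jump of $r$. Rarefactions have $\sigma>0$ and shocks have $\sigma<0$. The other Riemann invariant jumps by at most $C|\sigma|^3$. When small waves $\sigma',\sigma''$ interact, the sum of the signed strengths in each family changes by at most
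\beq\label{inter}
C\,|\sigma'\sigma''|\,\big(|\sigma'|+|\sigma''|\big).
\eeq

We use front tracking for $2\times2$ systems, which needs no nonphysical fronts \cite{BJ,BD}. Let $0<\nu\le\ve^2$ and $\hat\lambda=c(a/2)+1$. We work in the trapezoid $|x|\le1/\nu-\hat\lambda t$, $0\le t\le T$, and discard fronts which leave it. By sampling $U_0$ we obtain piecewise constant data within $\nu$ of $U_0$, with variation at most $3V$ on unit intervals.

Riemann problems are solved with the exact wave curves. A rarefaction is split into fronts of strength at most $\nu$, unless its family is present among the incoming fronts, in which case it remains one front. Shocks move with the Rankine--Hugoniot speed, and rarefaction fronts with the mean of the characteristic speeds on their two sides. Speeds are changed by at most $\nu|\sigma|$, so that fronts meet two at a time and at distinct times. Two rarefaction fronts of one family then never meet. We call the result $U^\nu$.

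Assume for the moment that, up to some time,
\beq\label{boot}
|U^\nu-\bar U|\le H\ve .
\eeq
Until $H$ is fixed in \S\ref{sec:paths}, the constants $C$ and $K$ do not depend on it, although the threshold for $\ve$ does. Since $\bar U$ is continuous, all fronts have $|\sigma|\le2H\ve$.

Consider the part of the domain inside any trapezoid with sides of speed $\pm\hat\lambda$ and base of length $5+4\hat\lambda T$. Let $W=\sum|\sigma|$ be the total strength there, and let $Q$ be Glimm's interaction potential, the sum of $|\sigma'\sigma''|$ over approaching pairs. Initially $W+Q\le K$. By \eqref{inter}, at an interaction
\[
\Delta W\le CH\ve\,|\sigma'\sigma''|,\qquad\Delta Q\le-(1-CH\ve W)\,|\sigma'\sigma''| .
\]
For small $\ve$ it follows that $W+Q$ is nonincreasing, and
\beq\label{glimm}
W(t)\le K,\qquad\sum_{\rm interactions}|\sigma'\sigma''|\le K .
\eeq

Let $\Gamma$ be a polygonal curve in this trapezoid with nonnegative speed. Backward fronts cross it only from right to left. The strength of the backward fronts to its right increases only at interactions, and by a bounded total amount. Hence
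\beq\label{cross}
\hbox{the backward fronts which meet $\Gamma$ have total strength at most $K$.}
\eeq
This includes fronts which begin or end on $\Gamma$, by \eqref{inter} and \eqref{glimm}.

A rarefaction front is weakened when it meets a shock of its own family. When it crosses a front $\sigma$ of the other family, its strength is multiplied by at most $1+CH\ve|\sigma|$. By \eqref{cross}, all rarefaction fronts have strength at most $2\nu$.

By \eqref{inter} and \eqref{glimm}, only finitely many interactions create a new wave stronger than $\nu$. All other interactions have at most one outgoing front in each family. Since the speeds of the two families are separated, this implies that interactions do not accumulate in finite time \cite{BJ,BD}.

\subsection{Approximate characteristics}\label{sec:paths}
A \emph{path} is a polygonal curve $x=\xi(t)$ together with a choice, for all but finitely many $t$, of an interval between consecutive fronts whose closure contains $\xi(t)$. We write $U_\xi=(s_\xi,r_\xi)$ for the state in that interval. Starting from any point, we construct a path backward in time by the following rules.
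\begin{itemize}
\item[1.] The path moves with speed $c(U_\xi)$, and crosses each backward front it reaches.
\item[2.] If it reaches a forward front, it follows that front, without crossing, to the point where the front begins.
\item[3.] If its interval shrinks to an interaction point, it passes to the interval just left of the incoming fronts.
\end{itemize}
These rules preserve the order of paths, although paths may merge. By the Lax inequalities, rule 2 can apply to a shock only if the speed of that front is within $\nu$ of $c(U_\xi)$. Thus
\beq\label{speed}
|\dot\xi-c(U_\xi)|\le C\nu .
\eeq

When the path crosses a backward front $\sigma$, the value $s_\xi$ changes by at most $C|\sigma|^3$. Under rule 3 it changes by at most a multiple of the cube of the outgoing backward strength, plus the strength of a newly split forward rarefaction. Such a rarefaction arises only from two incoming backward fronts, and is bounded by \eqref{inter}. So \eqref{cross} gives
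\beq\label{svar}
\TV\big(s_\xi(\cdot)\big)\le KH^2\ve^2 .
\eeq
At $t=0+$ the path may lie inside a Riemann fan. In any case,
\beq\label{foot}
\hbox{$s_\xi(0+)$ is within $C\ve^2$ of the interval with endpoints $s_0(\xi(0)\pm)$.}
\eeq

We can now justify \eqref{boot}. Let $D(t)=\sup_x|U^\nu-\bar U|$. By \eqref{speed},
\[
\Big|\frac d{dt}\bar s(\xi(t),t)\Big|=|(\dot\xi-\bar c)\,\bar\alpha|\le C\big(D(t)+\nu\big).
\]
Combining this with \eqref{svar}, \eqref{foot} and the same estimates for $r$, we obtain
\[
D(t)\le\ve+KH^2\ve^2+C\int_0^tD(t')\,dt' .
\]
Take $H=4e^{CT}$. For small $\ve$, Gronwall's inequality gives $D\le H\ve/2$. Between interactions $D$ cannot jump upward, and at an interaction it increases by at most $C(H\ve)^3$. Hence \eqref{boot} persists, and $U^\nu$ is defined up to time $T$. From now on $H$ is absorbed into $K$.

By \eqref{glimm} and Helly's theorem, a subsequence of $U^\nu$ converges as $\nu\to0$, in $C([0,T];L^1_{loc})$ and pointwise at $t=T$. On each front, the errors in the Rankine--Hugoniot conditions and in \eqref{energy} are $O(\nu|\sigma|)$, locally uniformly. So the limit $U$ is an entropy solution, and it satisfies (a).

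\subsection{Lax's identity for a pair of paths}
Let $\xi_1\le\xi_2$ be paths with $\xi_1(T)=x$ and $\xi_2(T)=y\le x+w$. Denote their states by $(s_i,r_i)$, and put
\[
d(t)=\xi_2(t)-\xi_1(t),\qquad\Delta(t)=s_2(t)-s_1(t),\qquad s_*=s_1(T).
\]
By \eqref{speed} and \eqref{boot}, $|\dot d|\le Cd+K\ve$. Hence $d\le Kw$ on $[0,T]$. Using also \eqref{svar}, we see that all states between the paths, including those of the paths, satisfy
\beq\label{strip}
|s-s_*|+|r-r_1(t)|\le Kw .
\eeq

Define
\[
\psi(r)=c(s_*,r)^{-1/2},\qquad F(r)=c(s_*,r)^{1/2},\qquad Z(t)=\int_{\xi_1(t)}^{\xi_2(t)}\psi(r^\nu)\,dx .
\]
The reason for this weight is the identity $F'(r)=-c(s_*,r)\,\psi'(r)$. The function $Z$ is Lipschitz, and for almost every $t$
\beq\label{Zdot}
\dot Z=\big(\psi(r_2)\dot\xi_2-F(r_2)\big)-\big(\psi(r_1)\dot\xi_1-F(r_1)\big)+\sum\big([F]-\dot x\,[\psi]\big).
\eeq
The sum is over the fronts between the paths, $\dot x$ is the speed of a front, and brackets denote jumps. For a backward front of strength $\sigma$, \eqref{strip} gives
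\[
\big|[F]-\dot x[\psi]\big|=\Big|\int_{r_-}^{r_+}\big(c(s_*,r)+\dot x\big)\psi'(r)\,dr\Big|\le Kw\,|\sigma| .
\]
For a forward front the same quantity is at most $C|[r]|\le K\ve^2|\sigma|$.

By \eqref{speed}, the first two terms of \eqref{Zdot} equal $g(s_2,r_2)-g(s_1,r_1)$ up to $C\nu$, where
\[
g(s,r)=\psi(r)\big(c(s,r)-c(s_*,r)\big).
\]
By \eqref{svar},
\[
|g(s_1,r_2)-g(s_1,r_1)|\le C\,|s_1-s_*|\,|r_2-r_1|\le K\ve^2|r_2-r_1| .
\]
Moreover $g(s_2,r_2)-g(s_1,r_2)=\tilde\kappa(t)\Delta(t)$, where $\tilde\kappa$ is a mean value of $\psi\,\partial_sc$. Thus $|\tilde\kappa-\kappa(U_{\xi_1})|\le Kw$ and $1/C\le\tilde\kappa\le C$.

Let $W_{12}(t)$ be the total strength of the fronts between the paths, and $W_{12}^-(t)$ that of the backward ones. Since $|r_2-r_1|\le CW_{12}$, we have proved
\beq\label{main}
\big|\dot Z-\tilde\kappa\,\Delta\big|\le Kw\,W_{12}^-+K\ve^2\,W_{12}+C\nu .
\eeq

\subsection{Proof of (c) and (d)}
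Backward fronts cross the translates $\xi_1+h$ with relative speed at least $1/C$. Apply \eqref{cross} to these translates and integrate over $0\le h\le Kw$. This gives
\[
\int_0^TW^-_{12}\,dt\le Kw .
\]
So the right side of \eqref{main} has integral at most $Kw^2$.

Let $\bar\xi$ be the forward characteristic of $\bar U$ through $(x,T)$, and let $\bar\vp(t)$ and $\bar\kappa(t)$ be the values of $\vp$ and $\kappa$ for $\bar U$ along it. Gronwall's inequality gives $|\xi_1-\bar\xi|\le K\ve$. Therefore
\[
|\tilde\kappa-\bar\kappa|\le Kw,\qquad|Z-\bar\vp\,d|\le Kw^2 .
\]
Also $|\Delta(t)|\le Kw$, and $|\Delta(t)-\Delta(T)|\le K\ve^2$ by \eqref{svar}. Writing $\Delta$ for $\Delta(T)$ and integrating \eqref{main}, we obtain the precise form of \eqref{idea}:
\beq\label{twopoint}
\big|\bar\vp(T)\,(y-x)-\bar\vp(0)\,d(0)-J\Delta\big|\le K\ve^{3/2},\qquad J=\int_0^T\bar\kappa\,dt .
\eeq
Since $d(0)\ge0$ and $J\ge1/C$, this proves (c) for $U^\nu$.

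Now assume the hypotheses of (d). The first identity in \eqref{lax} gives
\beq\label{J}
\frac{\bar\vp(T)-\bar\vp(0)}M\le J\le\frac{\bar\vp(T)-\bar\vp(0)}m .
\eeq
By \eqref{svar}, \eqref{foot} and $U_0\in\D(m,M,\ve)$,
\beq\label{d0}
\frac{\Delta-\ve}M-K\ve^2\le d(0)\le\frac{\Delta+\ve}m+K\ve^2 .
\eeq
This is also true when $d(0)=0$, because the jumps of $s_0$ are at most $\ve$.

Let $q=\bar\vp(0)/\bar\vp(T)$. We insert \eqref{J} and \eqref{d0} in \eqref{twopoint}. If $\Delta\ge0$, we get
\[
\frac{\Delta-q\ve}M-K\ve^{3/2}\le y-x\le\frac{\Delta+q\ve}m+K\ve^{3/2},
\]
which implies both inequalities in (d). If $\Delta<0$, the upper inequality in (d) is trivial, and
\[
y-x\le q\,\frac{\Delta+\ve}m+(1-q)\frac\Delta M+K\ve^{3/2}\le\frac{q\ve}m+\frac\Delta M+K\ve^{3/2}.
\]
Hence $\Delta\ge M(y-x)-\frac Mm\,q\ve-K\ve^{3/2}$, which implies the lower inequality.

Letting $\nu\to0$ gives (c) and (d) for $x,y$ outside a countable set. By right continuity they hold for all $x<y\le x+w$.

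\subsection{Proof of (b)}
As in \cite{GL,BCM}, the bound comes from the spreading of rarefactions. The weight $\psi$ keeps the constant independent of $V$.

Let $y_0<\dots<y_N$ be points in a unit interval with $y_i-y_{i-1}\le w$. Draw the paths through the points $(y_i,T)$. Let $\Delta_i$, $Z_i$, $\tilde\kappa_i$ refer to the $i$-th strip, and let $S_i(t)$ be the sum of the signed strengths of the forward fronts in it. Since $s$ jumps by at most $C|\sigma|^3$ across a backward front,
\[
\sum_i|\Delta_i(t)-S_i(t)|\le K\ve^2 .
\]

The numbers $S_i$ change only at interactions. Suppose that an interaction changes the sum of the forward strengths by $\sigma_*$. For each path, consider the change in the sum of the forward strengths to its left. This change is $0$ or $\sigma_*$, except for paths inside a newly split fan, where by rule 3 it takes intermediate values. It is monotone in the order of the paths. So the jumps of the $S_i$ have total size at most $|\sigma_*|\le K\ve|\sigma'\sigma''|$. By \eqref{glimm},
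\[
\sum_i|\Delta_i(t)-\Delta_i(T)|\le K\ve .
\]

Now integrate \eqref{main} in each strip. We have $Z_i(0)\ge0$, $Z_i(T)\le C(y_i-y_{i-1})$ and $\int_0^T\tilde\kappa_i\,dt\ge1/C$. Each front belongs to at most one strip. Summing over $i$ and using \eqref{glimm}, we find
\[
\sum_i\max\{\Delta_i(T),0\}\le C+Kw+KN\nu .
\]
Let $\nu\to0$ with the points fixed. It follows that the positive variation of $s(\cdot,T)$ on a unit interval is at most $C+Kw$. By (a), its oscillation there is at most $L+K\ve$. For small $\ve$ the total variation is therefore at most a constant $C$. This proves (b) and completes the proof of Lemma \ref{key}. \qed

\section{{\bf Bounded data and sharpness: The proofs of Theorems \ref{thm2} and \ref{thm3}}}

\subsection{Proof of Theorem \ref{thm2}}
Extend the restriction of $\bar U_0$ to $[x_0,x_3]$ to uniformly expanding data $\tilde U_0$ on $\R$. For this it suffices to continue $\bar\alpha_0$ and $\bar\beta_0$ as positive continuous functions which equal $1$ outside a small neighborhood of $[x_0,x_3]$. Let $\bar U$ and $\tilde U$ be the classical solutions given by Lemma \ref{smooth}.

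For $\tilde U$, let $\xi_0,\xi_2$ be the forward characteristics from $x_0,x_2$, and let $\xi_1,\xi_3$ be the backward characteristics from $x_1,x_3$. By \eqref{trap},
\[
\tilde s(\xi_1(t),t)-\tilde s(\xi_0(t),t)>\tilde r(\xi_1(t),t)-\tilde s(\xi_0(t),t)=\bar r_0(x_1)-\bar s_0(x_0)>0 .
\]
Since $\tilde s_x$ is positive and bounded, there is $\ell>0$ with $\xi_1-\xi_0\ge\ell$ for all time. In the same way we may assume $\xi_3-\xi_2\ge\ell$. The region $\xi_0\le x\le\xi_3$ is the domain of determinacy of $[x_0,x_3]$, so $\tilde U=\bar U$ there.

Let $U$ be the solution constructed in \S3.3 for the data $\tilde U_0+(U_0-\bar U_0)$, with a large $T$. By \eqref{early} and \eqref{late}, $|c-\tilde c|\le\vartheta(t)$, where
\[
\vartheta(t)=K\ve^{2/3}\quad(t\le T),\qquad\vartheta(t)=Ct^{-1-\theta}\quad(t>T),
\]
and $C$ does not depend on $T$. Define a curve $\chi$ by
\[
\dot\chi=-\tilde c(\chi,t)-\vartheta(t),\qquad\chi(0)=x_1 .
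\]
The right side of \eqref{rel}, for the pair $U,\tilde U$, is nonpositive. By \eqref{relflux}, no relative entropy enters the region $x<\chi(t)$. Hence $U=\tilde U$ in that region.

By Gronwall's inequality, $|\chi-\xi_1|\le K\ve^{2/3}$ on $[0,T]$. After time $T$ each of the two curves moves by at most $CT^{-\theta}$. Choosing first $T$ and then $\ve$, we get $U=\tilde U$ for $x<\xi_1(t)-\ell/2$. By symmetry the same holds for $x>\xi_2(t)+\ell/2$.

Thus $U=\bar U$ in strips of width $\ell/2$ along the inner sides of $\xi_0$ and $\xi_3$. The function equal to $U$ between these curves, and to $\bar U$ elsewhere, is an entropy solution with data $U_0$. The curves stay in $[x_0,x_3]$, and between them \eqref{dens} and \eqref{tv} hold. Outside them, $\bar\tau\le b+Mt$, and $\bar s,\bar r$ are monotone and bounded. The theorem follows. \qed

\subsection{Proof of Theorem \ref{thm3}}
Let $h>0$ be small. Choose a smooth, compactly supported $f$ with
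\[
|f'|\le1,\qquad f'=-1\ \hbox{ on }[0,h],\qquad\|f\|_{L^\infty}+\TV f\le Ch .
\]
Take $s_0=x+1/\theta+f$ and $r_0=x-1/\theta$. Then $0\le\alpha_0\le2$ and $\beta_0=1$. By Lemma \ref{smooth} the solution is global and classical, with $\tau\le2(1+t)$.

Let $\xi_1,\xi_2$ be the forward characteristics from $0$ and $h$. Between them $s$ is constant. Classical solutions satisfy $\vp_t+(c\vp)_x=\kappa\alpha$, so
\beq\label{Zconst}
Z=\int_{\xi_1(t)}^{\xi_2(t)}\vp\,dx
\eeq
is a positive constant. Since $\vp\le C(1+t)^{(\gamma+1)/4}$,
\[
\xi_2(t)-\xi_1(t)\ge C^{-1}Z\,(1+t)^{-\frac{\gamma+1}4}.
\]
On the other hand, if \eqref{defect} holds, then $s$ can be constant only on intervals of length $O\big((1+t)^{-\theta-\mu}\big)$. This forces $\theta+\mu\le\frac{\gamma+1}4$, and proves (i).

Now let $\gamma>3$. Then $\kappa\le C(1+t)^{(\gamma-3)/4}$, and the last identity in \eqref{lax} gives $\vp/\beta\le C(1+t)^{(\gamma+1)/4}$. Since $s(\xi_1)=s(\xi_2)>r(\xi_2)$, we obtain from \eqref{Zconst}
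\[
2\eta(\xi_1(t),t)>r(\xi_2(t),t)-r(\xi_1(t),t)=\int_{\xi_1}^{\xi_2}\beta\,dx\ge C^{-1}Z\,(1+t)^{-\frac{\gamma+1}4}.
\]
As $\rho=(\theta\eta)^{1/\theta}$, this is the bound in (ii). It contradicts \eqref{dens}, because $\frac{\gamma+1}{2(\gamma-1)}<1$. By \eqref{rel}, an entropy solution with the same data which satisfied \eqref{dens} would coincide with the classical one. So no such solution exists. \qed

\begin{thebibliography}{99}

\bibitem{BD} P. Baiti and E. Dal Santo, \emph{Front tracking for a $2\times2$ system of conservation laws}, Electron. J. Differential Equations (2012), No. 220, 1--14.

\bibitem{BJ} P. Baiti and H. K. Jenssen, \emph{On the front-tracking algorithm}, J. Math. Anal. Appl. 217 (1998), 395--404.

\bibitem{BCM} S. Bianchini, R. M. Colombo and F. Monti, \emph{$2\times2$ systems of conservation laws with $L^\infty$ data}, J. Differential Equations 249 (2010), 3466--3488.

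\bibitem{BCZ} A. Bressan, G. Chen and Q. Zhang, \emph{Lack of BV bounds for approximate solutions to the $p$-system with large data}, arXiv:1310.7058.

\bibitem{BMV} A. Bressan, E. Marconi and G. Vaidya, \emph{Uniqueness domains for $L^\infty$ solutions of $2\times2$ hyperbolic conservation laws}, arXiv:2505.00420.

\bibitem{Chen} G. Chen, \emph{Optimal time-dependent lower bound on density for classical solutions of 1-D compressible Euler equations}, arXiv:1508.04337.

\bibitem{Chen2} G. Chen, \emph{Optimal density lower bound on nonisentropic gas dynamics}, arXiv:1812.07379.

\bibitem{CPZ} G. Chen, R. Pan and S. Zhu, \emph{Singularity formation for compressible Euler equations}, arXiv:1408.6775.

\bibitem{CPZ2} G. Chen, R. Pan and S. Zhu, \emph{Lower bound of density for Lipschitz continuous solutions in the isentropic gas dynamics}, arXiv:1410.3182.

\bibitem{GQC} G.-Q. Chen, \emph{Vacuum states and global stability of rarefaction waves for compressible flow}, Methods Appl. Anal. 7 (2000), 337--361.

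\bibitem{CFK} J. Cheng, C. Faile and S. G. Krupa, \emph{The unique limit of the Glimm--Lax construction for Sobolev data and obstructions to 1-d convex integration}, arXiv:2601.01349.

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{Daf} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, Berlin, 2016.

\bibitem{DiPerna} R. J. DiPerna, \emph{Convergence of the viscosity method for isentropic gas dynamics}, Comm. Math. Phys. 91 (1983), 1--30.

\bibitem{Glass} O. Glass, \emph{$2\times2$ hyperbolic systems of conservation laws in classes of functions of bounded $p$-variation}, arXiv:2405.02123.

\bibitem{Glimm} J. Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. 18 (1965), 697--715.

\bibitem{GL} J. Glimm and P. D. Lax, \emph{Decay of solutions of systems of nonlinear hyperbolic conservation laws}, Mem. Amer. Math. Soc. 101 (1970).

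\bibitem{Grassin} M. Grassin, \emph{Global smooth solutions to Euler equations for a perfect gas}, Indiana Univ. Math. J. 47 (1998), 1397--1432.

\bibitem{HJ} B. Haspot and A. Jana, \emph{Existence of BV solutions for $2\times2$ hyperbolic balance laws for $L^\infty$ initial data}, arXiv:2408.00849.

\bibitem{Lax} P. D. Lax, \emph{Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys. 5 (1964), 611--613.

\bibitem{Lew} M. Lewicka, \emph{Stability conditions for strong rarefaction waves}, SIAM J. Math. Anal. 36 (2005), 1353--1369.

\bibitem{Lin} L. Lin, \emph{On the vacuum state for the equations of isentropic gas dynamics}, J. Math. Anal. Appl. 121 (1987), 406--425.

\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, \emph{Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates}, Comm. Pure Appl. Math. 49 (1996), 599--638.

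\bibitem{LS} T.-P. Liu and J. A. Smoller, \emph{On the vacuum state for the isentropic gas dynamics equations}, Adv. in Appl. Math. 1 (1980), 345--359.

\bibitem{NS} T. Nishida and J. A. Smoller, \emph{Solutions in the large for some nonlinear hyperbolic conservation laws}, Comm. Pure Appl. Math. 26 (1973), 183--200.

\bibitem{Serre} D. Serre, \emph{Solutions classiques globales des \'equations d'Euler pour un fluide parfait compressible}, Ann. Inst. Fourier 47 (1997), 139--153.

\end{thebibliography}

\end{document}
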